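\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{chartable}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
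\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\ol}{\overline}

\title{Non-Axiomatizability for Modular Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the modular data of modular categories cannot be characterized by any system of identities, inequalities or arithmetic conditions that uses a bounded number of indices at a time. For each $k$, changing signs in the modular data of the double of a suitable finite $2$-group produces data that satisfy exactly the same $k$-index conditions, but whose fusion rules belong to no fusion category. This gives a negative answer to the realizability problem of Bruillard, Ng, Rowell and Wang. The same conclusion holds for Grothendieck rings of fusion categories and for character tables of finite groups.
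\end{abstract}

\maketitle

\section{Introduction}

Most of what is known about the classification of modular categories has been learned from two matrices, the modular data $(S,T)$. These obey many constraints: the relations of $\mathrm{SL}_2(\BZ)$, integrality in the Verlinde formula, Galois symmetry, and others. Bruillard, Ng, Rowell and Wang \cite{BNRW} used such constraints to prove that each rank contains only finitely many modular categories. The classifications in low rank \cite{NRWW,NRW,ABPP} proceed by listing the pairs of matrices that satisfy them.

One would like to know whether the constraints can ever be complete. The authors of \cite{BNRW} call a pair $(S,T)$ \emph{admissible} if it satisfies seven conditions, recalled in Definition \ref{admissible}, and \emph{realizable} if it comes from a modular category. They expect admissible pairs to be realizable, and they pose the broader problem of characterizing the realizable pairs by constraints of this kind.

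The first expectation fails for an explicit pair of rank $969$, given in Example \ref{explicit}. A single example, however, might be removed by an eighth condition. Our main result is that no such repair is possible.

Call a property of $(S,T)$ a \emph{$k$-index condition} if it can be expressed through the entries of $S$ and $T$, arbitrary functions of numbers, and sums or quantifiers over labels, with at most $k$ index letters. Letters may be reused, and there is no bound on the length or the number of the formulas. Two pairs are \emph{$k$-equivalent} if they satisfy the same $k$-index conditions. Precise definitions are in Section \ref{indices}. Admissibility is a $6$-index condition. So are the congruence property and the constraints from generalized Frobenius--Schur indicators \cite{NS}, Galois symmetry \cite{DLN}, and Bantay's constraints from mapping classes of finite order of closed surfaces \cite{Ba}.

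\begin{thmA}
For every $k$ there are a finite $2$-group $G$ and an admissible pair $(S',T')$, $k$-equivalent to the modular data of $\CZ(\Vect_G)$, such that $(S',T')$ is not realizable. In fact, the fusion rules given by $S'$ are not the fusion rules of any fusion category over $\BC$.
\end{thmA}

Thus a $k$-index condition which is necessary for realizability is never sufficient. The same holds for the problem of categorifying a fusion ring (Corollary \ref{rings}).

The proof compares a local statement with a global count. We construct a group $G$ of order $2^{5n-3}$ in which commutation is governed by a bipartite graph $\Gamma$ with about $2^{n+1}$ vertices and almost no short cycles. Each assignment of signs to the edges of $\Gamma$ changes the signs of some entries of $S$ and $T$. On any small set of labels the change can be undone by tensoring with one-dimensional representations of $G$, so a $k$-index condition cannot detect it. Globally the change usually cannot be undone, and the number of different fusion rings obtained is doubly exponential in $n$. There are only $2^{O(n^4)}$ fusion categories that could realize them.

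The method also applies to the older problem of recognizing character tables, which goes back to Brauer \cite{Br}.

\begin{thmB}
For every $k$ there is a square matrix, equipped with power maps, that is $k$-equivalent to the character table with power maps of a finite $2$-group, but is not the character table of any finite group.
\end{thmB}

Several of the ingredients have a history. Axioms for modular data were studied earlier by Gannon \cite{Gan}, and axioms for character tables by Gagola \cite{Gag}. Individual obstructions to categorification continue to be found; see \cite{LPW,DP}. Mignard and Schauenburg \cite{MS} showed that a realization need not be unique, whereas our concern is existence. Multiplying modular data by phases that depend on a grading is reminiscent of zesting \cite{DGPRZ}, where the phases satisfy global cocycle conditions and the result is again a category. The idea of hiding an inconsistent linear system from formulas with few variables is due to Cai, F\"urer and Immerman \cite{CFI}. Lemma \ref{transfer} is a form of Hella's bijection game \cite{He}, and the passage from sparseness to local consistency is familiar from random constraint systems \cite{At}. The function $\delta$ in Section \ref{graphs} is a Hrushovski predimension of the kind that Baudisch used for nilpotent groups \cite{Bau}. The count of categories starts from Higman's count of $p$-groups \cite{Hi}.

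The scope of the result is limited in two ways. It says nothing about criteria that ask for the solvability of a system with unboundedly many unknowns, such as the pentagon and hexagon equations, which do decide realizability \cite{DHW}. Also, our examples have large rank and do not affect the existing classifications. Another problem raised in \cite{BNRW}, rank-finiteness for fusion categories without a braiding, is not settled here.

Section \ref{background} contains the definitions, the results we quote, and the explicit example. The theorems are proved in Section \ref{proofs}. Section \ref{asymptotics} gives a lower bound for the number of non-realizable pairs and lists some questions.

\section{Modular Data}\label{background}

All categories are over $\BC$. We refer to \cite{BK,EGNO} for fusion categories, modular categories and based rings.

\subsection{Basic Definitions}

\subsubsection{Admissible Pairs}
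Let $\Pi$ be a set of $r$ labels with a distinguished label $0$. Let $S$ be a symmetric matrix and $T=(\delta_{ij}\theta_i)$ a diagonal matrix, both indexed by $\Pi$. Put $d_i=S_{0i}$, $D^2=\sum_i d_i^2$, $p_\pm=\sum_i d_i^2\theta_i^{\pm1}$, and
\begin{equation}\label{verlinde}
N_{ij}^l=\frac1{D^2}\sum_a\frac{S_{ia}S_{ja}\ol{S_{la}}}{d_a},\qquad
\nu_m(l)=\frac1{D^2}\sum_{i,j}N_{ij}^l\,d_id_j\Bigl(\frac{\theta_i}{\theta_j}\Bigr)^m.
\end{equation}

\begin{defn}[\cite{BNRW}]\label{admissible}
The pair $(S,T)$ is \textbf{admissible} if:
\begin{enumerate}
\item the $d_i$ are real, $S\ol S=D^2I$, and $T$ has finite order $N$;
\item $(ST)^3=p_+S^2$, $p_+p_-=D^2$, and $p_+/p_-$ is a root of unity;
\item every $N_{ij}^l$ is a non-negative integer;
\item $\theta_i\theta_jS_{ij}=\sum_lN_{i^*j}^ld_l\theta_l$, where $i^*$ is the unique label with $N_{ii^*}^0=1$;
\item $\nu_2(l)$ is $\pm1$ if $l=l^*$ and $0$ otherwise, and every $\nu_m(l)$ lies in $\BZ[e^{2\pi i/N}]$;
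\item $\BQ(S)\subset\BQ(T)=\BQ(e^{2\pi i/N})$, the group $\mathrm{Gal}(\BQ(S)/\BQ)$ embeds in $\mathfrak S_r$, and $\mathrm{Gal}(\BQ(T)/\BQ(S))$ is an elementary abelian $2$-group;
\item $D^2$ and $N$ have the same prime divisors in $\BZ[e^{2\pi i/N}]$.
\end{enumerate}
\end{defn}

By (i) and \eqref{verlinde}, the $N_{ij}^l$ are the structure constants of a commutative algebra with basis $\Pi$. Its characters are the $r$ maps $\chi_j(i)=S_{ij}/d_j$.

\subsubsection{Conditions with $k$ Indices}\label{indices}
A \textbf{table} is a finite set $\Pi$ with a list of complex-valued \textbf{basic functions} on powers of $\Pi$. The list always includes $\delta_{ij}$. The other basic functions are as follows.
\begin{itemize}
\item For modular data they are $S_{ij}$, $\theta_i$, $d_i$ and $\delta_{0i}$.
\item For a based ring they are $N_{ij}^l$ and $\delta_{0i}$.
\item For a character table, $\Pi$ is the disjoint union of the rows and the columns. The basic functions are the indicator of the set of rows, the entry in a given row and column (extended by zero to $\Pi^2$), and, for each $m$, the indicator of the relation $C'=C^m$ on columns.
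\end{itemize}

\begin{defn}
Fix $k$ letters. The \textbf{$k$-expressions} are generated by three rules.
\begin{enumerate}
\item A basic function with letters as arguments is a $k$-expression.
\item If $E_1,\dots,E_s$ are $k$-expressions and $\Psi\colon\BC^s\to\BC$ is any function, then $\Psi(E_1,\dots,E_s)$ is a $k$-expression.
\item If $E$ is a $k$-expression and $i$ is a letter, then $\sum_iE$ is a $k$-expression, in which $i$ is no longer free.
\end{enumerate}
An expression without free letters assigns a number to each table. Two tables are \textbf{$k$-equivalent} if all these numbers agree. A \textbf{$k$-index condition} is a property of tables that is invariant under $k$-equivalence.
\end{defn}

Since $\Psi$ may be the indicator of any subset of $\BC^s$, one can count the labels at which an identity, an inequality or an integrality statement fails. This expresses quantifiers over labels. Any conjunction of $k$-index conditions, finite or not, is a $k$-index condition.

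In particular, conditions (i)--(v) above are $6$-index conditions, as are the axioms of a based ring for the numbers \eqref{verlinde}. Conditions (vi) and (vii) depend only on $r$, $D^2$ and the sets of entries of $S$ and $T$. Hence admissibility is a $6$-index condition.

\begin{rmk}
Because letters can be reused, the entries of a product of any number of matrices need only three letters. So $k$-equivalent modular data, for $k\ge6$, have the same characters of $\mathrm{SL}_2(\BZ)$ and give the same values in the surgery formulas for all plumbings along trees. Likewise, the spectrum of a matrix indexed by $\Pi^s$ whose entries are expressions is determined by the traces of its powers, with a bounded number of letters. This covers formal codegrees and positivity criteria such as that of \cite{LPW} for commutative rings.
\end{rmk}

\subsection{Further Properties and an Example}

\subsubsection{Doubles of Finite Groups}
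The simple objects $X$ of $\CZ(\Vect_G)$ are the irreducible $G$-equivariant $G$-graded vector spaces. They correspond to pairs consisting of a conjugacy class and an irreducible character of the centralizer of one of its elements. For commuting $g,h\in G$, let $\xi_X(g,h)$ be the trace of $h$ on the component of degree $g$. The modular data are given by
\begin{equation}\label{double}
S_{XY}=\sum_{gh=hg}\ol{\xi_X(g,h)\,\xi_Y(h,g)},\qquad \xi_X(g,gh)=\theta_X\,\xi_X(g,h);
\end{equation}
see \cite[Section 3.2]{BK}. The $d_X$ are positive integers, and $D=|G|$.

\subsubsection{Categories of Prime Power Dimension}
We use the following results. The first two are from \cite{DGNO} and the third is from \cite{Os}.

\begin{theorem}\label{quoted}
\leavevmode
\begin{enumerate}
\item[(a)] If a modular category $\CC$ with positive dimensions contains a Tannakian subcategory $\Rep(L)$ with $|L|^2=\dim\CC$, then $\CC\cong\CZ(\Vect_L^\omega)$ for some $\omega\in H^3(L,\BC^\times)$.
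\item[(b)] An integral fusion category $\CC$ of prime power Frobenius--Perron dimension is group-theoretical. That is, it is dual to some $\Vect_L^\omega$, where $|L|=\FPdim\CC$, with respect to an indecomposable module category.
\item[(c)] Every indecomposable module category over $\Vect_L^\omega$ is given by a subgroup $F\le L$ on which $\omega$ is trivial, together with an element of a torsor over $H^2(F,\BC^\times)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{few}
There are at most $2^{4m^4}$ integral fusion categories of Frobenius--Perron dimension $2^m$, up to equivalence.
\end{lemma}

\begin{proof}
We count the data in Theorem \ref{quoted}(b) and (c). A group $L$ of order $2^m$ has a power-commutator presentation with $m(m+1)/2$ relations, each specified by at most $m$ bits. So there are at most $2^{m^3}$ such groups. Every subgroup has $m$ generators, so there are at most $2^{m^2}$ subgroups.

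The spectral sequence of a central subgroup $C$ of order two gives
\[
\dim H^j(L,\BF_2)\le\sum_{i\le j}\dim H^i(L/C,\BF_2).
\]
By induction, $\dim H^j(L,\BF_2)\le\binom{m+j-1}{j}\le m^j$. For $j\geq 1$ the finite group $H^j(L,\BC^\times)$ is killed by $2^m$, and its $2$-torsion is a quotient of $H^j(L,\BF_2)$. Its order is therefore at most $2^{m^{j+1}}$. The same bound holds for subgroups of $L$. The total is at most $2^{m^3+m^4+m^2+m^3}$.
\end{proof}

\subsubsection{An Admissible Pair That Is Not Realizable}
This example is not used later.

\begin{example}\label{explicit}
Let $L=\BF_3^5$ and $\zeta=e^{2\pi i/3}$, and let $\Omega\subset L^2$ be the set of linearly dependent pairs. The labels are the linear forms $\lambda\in L^*$ and the pairs $(w,\mu)$ with $0\ne w\in L$ and $\mu\in\langle w\rangle^*$. There are $243+726=969$ of them. Define functions on $\Omega$ by
\[
\xi_\lambda(a,b)=\delta_{a,0}\,\zeta^{\lambda(b)},\qquad \xi_{w,\mu}(a,b)=9\,\delta_{a,w}\,\zeta^{\mu(b)},
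\]
and define $S$ and $T$ by \eqref{double}, with the sum taken over $\Omega$. The $d_i$ are $1$ and $9$, we have $D=p_\pm=3^5$, and $T$ has order $3$.

The $\xi_i$ form an orthogonal basis of $\BC^\Omega$, each of squared norm $3^5$. In this basis $S/D$ and $T$ are the matrices of the substitutions $(a,b)\mapsto(b,-a)$ and $(a,b)\mapsto(a,a+b)$. This gives (i) and (ii). The maps $i\mapsto S_{ij}/d_j$ are characters for convolution in the first variable, so the $N_{ij}^l$ are the structure constants of this convolution. The $\xi_\lambda$ permute the basis, and for independent $w,w'$ we have
\[
\xi_{w,\mu}*\xi_{w',\mu'}=3\sum_{\kappa}\xi_{w+w',\kappa}.
\]
The remaining products are
\[
\xi_{w,\mu}*\xi_{w,\mu'}=9\,\xi_{-w,\mu+\mu'},\qquad
\xi_{w,\mu}*\xi_{-w,\mu'}=\sum_{\lambda|_{\langle w\rangle}=\mu+\mu'}\xi_\lambda .
\]
This gives (iii), and shows that only the label $0$ is self-dual. Substituting $STS=DT^{-1}ST^{-1}$ and $\ol ST^{-1}S=DTST$ in \eqref{verlinde} gives (iv) and $\nu_{\pm1}(l)=\delta_{0l}$. Since $\nu_m$ depends only on $m$ modulo $3$ and $\nu_3(l)=d_l$, condition (v) follows. Conditions (vi) and (vii) are clear.

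Suppose that the pair is realizable. The labels $\lambda$ span a Tannakian subcategory $\Rep(L)$, so the category is $\CZ(\Vect_L^\omega)$ by Theorem \ref{quoted}(a). Let $\psi\in\Lambda^3L^*$ be the alternation of $\omega$. The simple objects of degree $w$ are the irreducible projective representations of $L$ with commutator form $\psi(w,\cdot,\cdot)$; see \cite{GMN}. For $w\ne0$ they must have dimension $9$, so this form must have rank $4$. But an alternating $3$-form in dimension five is dual to a $2$-vector of rank at most four, so it can be written as $\alpha\wedge\eta$ with $\alpha\in L^*$. For $0\ne w\in\ker\alpha$ the form $\psi(w,\cdot,\cdot)$ has rank at most $2$, a contradiction.
\end{example}

\section{Non-Axiomatizability and Local Solvability}\label{proofs}

This section is devoted to the following theorem.

\begin{theorem}[Non-Axiomatizability Theorem]\label{main}
For every $k$ there are a finite $2$-group $G$ and an admissible pair $(S',T')$, $k$-equivalent to the modular data of $\CZ(\Vect_G)$, such that $(S',T')$ is not realizable. In fact, the fusion rules given by $S'$ are not the fusion rules of any fusion category over $\BC$.
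\end{theorem}

In Section \ref{graphs} we construct linear systems over $\BF_2$ that are always solvable locally and rarely solvable globally. In Section \ref{mainproof} we encode them in modular data. Section \ref{extensions} treats fusion rings and character tables.

\subsection{Local Solvability}\label{graphs}

Let $V_1$ and $V_2$ be $n$-dimensional vector spaces over $\BF_2$, and let
\[
B\colon V_1\otimes V_2\to\BF_2^{\,n-3}
\]
be linear. We write $B(x,y)$ for $B(x\otimes y)$. Let $\Gamma$ be the bipartite graph whose vertices are the nonzero vectors of $V_1$ and of $V_2$, with $x\in V_1$ joined to $y\in V_2$ when $B(x,y)=0$.

For a set $U$ of vertices, let $\Gamma/U$ be the multigraph obtained by deleting the edges inside $U$ and replacing $U$ by a single vertex $*$. Two parallel edges count as a cycle of length two.

\begin{prop}\label{girth}
For every $g$ there is a constant $c(g)$ with the following property. For all large $n$ there are a map $B$ and a set $U$ of at most $c(g)$ vertices such that $\Gamma/U$ has no cycle of length at most $g$.
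\end{prop}

\begin{proof}
For a pair $\bU=(U_1,U_2)$ of subspaces $U_i\subset V_i$, put $\dim\bU=\dim U_1+\dim U_2$ and
\[
\delta(\bU)=\dim\bU-\dim\bigl((U_1\otimes U_2)\cap\ker B\bigr).
\]
Sums and intersections of pairs are taken componentwise. Since
\[
(U_1\otimes U_2)\cap(U_1'\otimes U_2')=(U_1\cap U_1')\otimes(U_2\cap U_2'),
\]
we have
\begin{equation}\label{submodular}
\delta(\bU+\bU')+\delta(\bU\cap\bU')\le\delta(\bU)+\delta(\bU').
\end{equation}

\emph{Step 1: the choice of $B$.} Choose $B$ uniformly at random. A fixed subspace of dimension $e$ lies in $\ker B$ with probability $2^{-(n-3)e}$. There are at most $(d+1)2^{nd}$ pairs of dimension $d$. For each of them, the number of subspaces of $U_1\otimes U_2$ is bounded in terms of $d$. Taking $e=d$ and $e=d+1$, we see that the expected number of pairs of dimension $d$ with $\delta\le0$ is $O_d(1)$, and the expected number with $\delta<0$ is $O_d(2^{-n})$.

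By Markov's inequality there is an integer $C$, depending only on $g$, such that for all large $n$ some $B$ has both of the following properties.
\begin{itemize}
\item[(A)] At most $C$ pairs of dimension at most $g$ have $\delta\le0$.
\item[(B)] Every pair of dimension at most $g(C+1)$ has $\delta\ge0$.
\end{itemize}
Let $\bU_0$ be the sum of the pairs in (A). Then $\dim\bU_0\le gC$, and $\delta(\bU_0)=0$ by (B) and \eqref{submodular}. Let $U$ be the set of vertices in $\bU_0$, so that $|U|\le2^{gC+1}$.

\emph{Step 2: ears lower $\delta$.} An \emph{ear} on a pair $\bU$ is a walk $v_0,\dots,v_l$ in $\Gamma$ with $v_0,v_l$ in $\bU$, with $v_1$ not in $\bU$, and with $v_{j-1}\ne v_{j+1}$ for $0<j<l$. We claim that adjoining the vertices of an ear to $\bU$ strictly lowers $\delta$.

Suppose that $y\notin U_2$ is adjoined to $(U_1,U_2)$. If $y$ has a neighbor $x\in U_1$, then $x\otimes y\in\ker B$ lies outside $U_1\otimes U_2$, so $\delta$ does not increase. If $y$ has two distinct neighbors $x,x'\in U_1$, then $x\otimes y$ and $x'\otimes y$ are independent modulo $U_1\otimes U_2$, so $\delta$ decreases. The same holds with the two sides exchanged.

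Now adjoin $v_1,\dots,v_{l-1}$ in order, skipping those already in the span. No step increases $\delta$. Let $v_j$ be the last vertex actually adjoined. Its neighbors $v_{j-1}$ and $v_{j+1}$ lie in the final pair, on the side that this last step does not change. So the last step decreases $\delta$, which proves the claim.

\emph{Step 3: conclusion.} A cycle of length at most $g$ in $\Gamma$ is an ear on the span of one of its vertices, and that span has $\delta=1$. The span of the cycle therefore has $\delta\le0$, and the cycle lies in $U$. So a cycle of length at most $g$ in $\Gamma/U$ must pass through $*$. It is then an ear on $\bU_0$. Adjoining it gives a pair of dimension at most $g(C+1)$ with $\delta<0$, contrary to (B).
\end{proof}

A \textbf{signing} is a function $f$ from the edges of $\Gamma$ to $\BF_2$. An \textbf{assignment} on a set $X$ of vertices is a family $\lambda=(\lambda_v)_{v\in X}$ of linear forms, with $\lambda_x\in V_2^*$ for $x\in V_1$ and $\lambda_y\in V_1^*$ for $y\in V_2$. It is a \textbf{solution} for $f$ on $X$ if
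\begin{equation}\label{system}
\lambda_x(y)+\lambda_y(x)=f(x,y)\qquad\text{for every edge $(x,y)$ inside $X$.}
\end{equation}
A signing is \textbf{trivial} if it has a solution on the set of all vertices. The trivial signings form a subspace, whose cosets we call \textbf{classes}.

\begin{lemma}\label{many}
There are at least $2^{2^n-1}$ classes of signings.
\end{lemma}

\begin{proof}
The neighbors of a vertex $v$ are the nonzero vectors of a subspace, of dimension $e_v\ge3$. Only the restriction of $\lambda_v$ to this subspace enters \eqref{system}, so the trivial signings form a space of dimension at most $\sum_ve_v$. The number of edges is $\frac12\sum_v(2^{e_v}-1)$. For $e\ge3$ we have $\frac12(2^e-1)-e\ge\frac12$, and there are $2(2^n-1)$ vertices.
\end{proof}

From now on we fix $k\ge6$. We put $K=2k$ and take $B$ and $U$ from Proposition \ref{girth} with $g=4K+1$. A signing is \textbf{allowed} if it vanishes on the edges inside $U$. By Lemma \ref{many},
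\begin{equation}\label{classes}
\text{at least $2^{2^n-1-|U|^2}$ classes contain an allowed signing,}
\end{equation}
and $|U|$ is bounded independently of $n$.

\begin{prop}[Local Solvability]\label{local}
Let $f$ be an allowed signing. To each set $X$ of at most $K$ vertices one can attach a nonempty set $\CL(X)$ of solutions on $X$, in such a way that restriction maps $\CL(X')$ onto $\CL(X)$ whenever $X\subset X'$.
\end{prop}

\begin{proof}
Say that a set $Y$ of vertices is \emph{bound to $X$} if
\begin{itemize}
\item $Y$ is disjoint from $U$, contains $X\setminus U$, and has at most $4K$ elements;
\item every vertex of $Y\setminus X$ has at least three neighbors in $Y\cup U$.
\end{itemize}
For such a set, $Y\cup\{*\}$ spans a forest in $\Gamma/U$. A nonempty forest has fewer vertices of degree at least three than of degree at most one. Here the latter all lie in $X\cup\{*\}$. Hence $|Y\setminus X|\le|X|$, and so $|Y|\le2|X|\le2K$.

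It follows that the union of two sets bound to $X$ is bound to $X$. Since $X\setminus U$ is bound to $X$, there is a largest such set $\ol X$. We have $\ol\emptyset=\emptyset$. If $X\subset X'$, then $\ol X\cup(X'\setminus U)$ is bound to $X'$, so $\ol X\subset\ol{X'}$.

We claim that every solution on $\ol X\cup U$ extends to $Y\cup U$, for each $Y$ with $\ol X\subset Y\subset\ol{X'}$. We use induction on $|Y|$. If $Y\ne\ol X$, then $Y$ is not bound to $X$. So some $v\in Y\setminus X$ has at most two neighbors in $Y\cup U$, and this $v$ cannot lie in $\ol X$. By induction the solution extends to $(Y\setminus\{v\})\cup U$. The remaining equations prescribe $\lambda_v$ on at most two distinct nonzero vectors. Over $\BF_2$ these vectors are linearly independent, so a suitable $\lambda_v$ exists.

Let $\CL(X)$ consist of the restrictions to $X$ of the solutions on $\ol X\cup U$. The claim shows that restriction maps $\CL(X')$ onto $\CL(X)$. Since $f$ is allowed, $\lambda=0$ is a solution on $U$. So $\CL(\emptyset)$ is nonempty, and hence so is every $\CL(X)$.
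\end{proof}

The next lemma turns local solutions into $k$-equivalence. Consider two tables of the same kind on the same set $\Pi$, and write $E$ and $E'$ for the values of an expression in the first and the second. Suppose that we are given:
\begin{itemize}
\item for each $i\in\Pi$, a set $\supp(i)$ of at most two vertices;
\item for each set $\sigma$ that occurs as a support, and each assignment $\lambda$ on $\sigma$, a permutation $\Phi_\lambda$ of the labels with support $\sigma$.
\end{itemize}
If $\lambda$ is defined on a set containing $\supp(i)$, then $\Phi_\lambda i$ is defined by restricting $\lambda$ to $\supp(i)$.

\begin{lemma}\label{transfer}
Let $f$ be an allowed signing. Suppose that every basic function $F$ satisfies
\[
F'(\Phi_\lambda i_1,\dots,\Phi_\lambda i_s)=F(i_1,\dots,i_s)
\]
whenever $\lambda$ is a solution for $f$ on $\supp(i_1)\cup\dots\cup\supp(i_s)$. Then the two tables are $k$-equivalent.
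\end{lemma}

\begin{proof}
Let $E$ be a $k$-expression, and let $\mathbf i$ be a tuple of labels for its free letters. Let $X$ be the union of their supports, so that $|X|\le K$. We show by induction on $E$ that
\[
E'(\Phi_\lambda\mathbf i)=E(\mathbf i)\qquad\text{for all }\lambda\in\CL(X).
\]
For basic functions this is the hypothesis. It passes to $\Psi(E_1,\dots,E_s)$ because the sets $\CL(X)$ are stable under restriction.

Let $E=\sum_jE_1$, where we may assume that $j$ is free in $E_1$. Then $E$ has at most $k-1$ free letters. For each support $\sigma$ choose $\lambda^\sigma\in\CL(X\cup\sigma)$ extending $\lambda$. By induction,
\[
\sum_{\supp(j)=\sigma}E_1(\mathbf i,j)
=\sum_{\supp(j)=\sigma}E_1'(\Phi_\lambda\mathbf i,\Phi_{\lambda^\sigma}j)
=\sum_{\supp(j)=\sigma}E_1'(\Phi_\lambda\mathbf i,j).
\]
Summing over $\sigma$ completes the induction. The lemma is the case $X=\emptyset$.
\end{proof}

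For the basic function $\delta_{ij}$ the hypothesis holds automatically.

\subsection{Proof of Non-Axiomatizability}\label{mainproof}

Identify each of $V_1$ and $V_2$ with the additive group of the field $\BF_{2^n}$. Put
\[
V=V_1\oplus V_2,\qquad Z=\BF_{2^n}\oplus\BF_{2^n}\oplus\BF_2^{\,n-3}.
\]
For $a=(x,y)$ and $a'=(x',y')$ in $V$, let
\[
\beta(a,a')=\bigl(x\,x'^2,\ y\,y'^2,\ B(x,y')\bigr)\in Z.
\]
This map is biadditive, so $G=V\times Z$ is a group under
\[
(a,z)(a',z')=(a+a',\,z+z'+\beta(a,a')).
\]
The subgroup $Z$ is central, $G/Z=V$, and $|G|=2^M$ with $M=5n-3$.

Whether two elements of $G$ commute depends only on their images $a,a'\in V$. If they do, we say that $a$ and $a'$ commute. An \textbf{edge plane} is a subspace $\{0,x,y,x+y\}$ of $V$, where $(x,y)$ is an edge of $\Gamma$.

\begin{lemma}\label{commute}
Two distinct nonzero elements of $V$ commute if and only if they span an edge plane.
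\end{lemma}

\begin{proof}
The commutator form $\beta(a,a')+\beta(a',a)$ is alternating and biadditive. Its first two components are $xx'(x+x')$ and $yy'(y+y')$. They vanish exactly when $x,x'$ are dependent over $\BF_2$ and $y,y'$ are dependent over $\BF_2$. For independent $a,a'$, this means that their span is $\langle x_0,y_0\rangle$ for some nonzero $x_0\in V_1$ and $y_0\in V_2$. On such a plane the form vanishes if and only if $B(x_0,y_0)=0$.
\end{proof}

Let $(S,T)$ be the modular data of $\CZ(\Vect_G)$, with label set $\Pi$. A simple object $X$ is supported on a conjugacy class, whose image in $V$ is a single element $a_X$. The group $Z$ acts on $X$ by a character $z\mapsto(-1)^{c_X(z)}$, with $c_X\in Z^*$. Put
\[
\deg X=(a_X,c_X)\in A:=V\oplus Z^*.
\]
The dual space $P=V^*\oplus Z$ of $A$ is a group of invertible objects, and we regard it as a subset of $\Pi$. Tensoring with $p=(\mu,z)\in P$ is given by
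\[
\xi_{pX}(g,h)=(-1)^{\mu(hZ)}\,\xi_X(gz,h).
\]
This action preserves $\deg X$ and $d_X$. From \eqref{double} we obtain, for $p\in P$ and $\mu\in V^*$,
\begin{equation}\label{current}
S_{pX,Y}=(-1)^{\langle p,\deg Y\rangle}S_{XY},\qquad \theta_{\mu X}=(-1)^{\mu(a_X)}\theta_X .
\end{equation}

Also by \eqref{double}, $S_{XY}=0$ unless $a_X$ and $a_Y$ commute. For $a\in V$, let $X_a$ be the simple object given by the class of $(a,0)$ and the trivial character of its centralizer. Then $\deg X_a=(a,0)$. The number $S_{X_aX_b}$ counts the commuting pairs in the two classes, so it is nonzero when $a$ and $b$ commute.

\begin{lemma}\label{transitive}
The simple objects of a given degree form a single $P$-orbit.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ have the same degree. After acting by an element of $Z$, we may assume that both are supported on the class of the same element $g$. They then correspond to irreducible characters $\pi,\pi'$ of the centralizer $C_G(g)$ that lie over the same character of $Z$. The product $\pi'\ol\pi$ is a character of the abelian group $C_G(g)/Z$, so it has a linear constituent $\mu$. Then $\pi'=\mu\pi$, and $\mu$ extends to $V$.
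\end{proof}

We now change signs. Let $f$ be a signing. For $a,b\in V$ put
\begin{align*}
\gamma(a,b)&=\begin{cases}f(x,y)&\text{if $a,b$ span the edge plane $\langle x,y\rangle$,}\\0&\text{if they do not span an edge plane,}\end{cases}\\
\tau(a)&=\begin{cases}f(x,y)&\text{if $a=x+y$ for an edge $(x,y)$,}\\0&\text{otherwise.}\end{cases}
\end{align*}
Define a pair $(S^f,T^f)$ on the label set $\Pi$ by
\[
S^f_{XY}=(-1)^{\gamma(a_X,a_Y)}S_{XY},\qquad\theta^f_X=(-1)^{\tau(a_X)}\theta_X .
\]
The rows indexed by $P$ are unchanged, and so in particular are the $d_X$. The first identity in \eqref{current} remains true for $S^f$.

\begin{prop}\label{equivalent}
If $f$ is allowed, then $(S^f,T^f)$ is $k$-equivalent to $(S,T)$.
\end{prop}

\begin{proof}
We apply Lemma \ref{transfer}. For $a\in V$ put $\supp(a)=\{a\}$ if $a$ is a vertex, $\supp(a)=\{x,y\}$ if $a=x+y$ for an edge $(x,y)$, and $\supp(a)=\emptyset$ otherwise. Let $\supp(X)=\supp(a_X)$.

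Given an assignment $\lambda$, extend each $\lambda_x$ by zero on $V_1$ and each $\lambda_y$ by zero on $V_2$. Put
\[
\lambda_a=\sum_{v\in\supp(a)}\lambda_v\in V^*,\qquad\Phi_\lambda X=\lambda_{a_X}X.
\]
These permutations preserve $d_X$ and fix the label $0$. By \eqref{current}, it remains to show that
\[
\lambda_a(a)=\tau(a),\qquad\lambda_a(b)+\lambda_b(a)=\gamma(a,b)
\]
whenever $a$ and $b$ commute and $\lambda$ is a solution on $\supp(a)\cup\supp(b)$.

If $a=x+y$ for an edge $(x,y)$, the first identity is \eqref{system}. Otherwise both of its sides vanish. Both sides of the second identity vanish if $a=b$ or if one of $a,b$ is zero. In the remaining case, Lemma \ref{commute} shows that $\{a,b\}$ is one of $\{x,y\}$, $\{x,x+y\}$, $\{y,x+y\}$ for an edge $(x,y)$. For each of these, $\supp(a)\cup\supp(b)=\{x,y\}$, and the left side is $\lambda_x(y)+\lambda_y(x)=f(x,y)$.
\end{proof}

It follows that $(S^f,T^f)$ is admissible for every allowed $f$, and that \eqref{verlinde} defines a based ring $R^f$ with basis $\Pi$. Its characters are $\chi^f_Y(X)=S^f_{XY}/d_Y$. The character $\chi_0^f$ has the positive integer values $d_X$. So any fusion category with Grothendieck ring $R^f$ is integral, of Frobenius--Perron dimension $2^{2M}$.

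Two further properties follow from \eqref{current}. First,
\[
\chi_Y^f(p)\,\chi_Y^f(X)=\chi_Y^f(pX)\qquad(p\in P),
\]
so $P$ is a group of invertible basis elements of $R^f$, acting on $\Pi$ as before. Second, the linear map $X\mapsto(-1)^{\langle p,\deg X\rangle}X$ permutes the characters, so it is a ring automorphism. Hence $\deg$ is a grading of $R^f$ by $A$.

The last step is to show that the ring $R^f$ nearly determines the class of $f$.

\begin{prop}\label{rigid}
For any based ring $R$, the allowed signings $f$ with $R^f\cong R$ lie in at most $2^{4M^2}$ classes.
\end{prop}

\begin{proof}
An isomorphism $R^f\cong R$ gives a homomorphism from $P$ to the group of invertible basis elements of $R$. It also gives a grading of $R$ by $A$, which amounts to a homomorphism from the universal grading group of $R$ to $A$; see \cite{GN}. Both of these groups attached to $R$ have order at most $2^{2M}$, while $|P|=|A|=2^M$. So there are at most $2^{2M^2}\cdot2^{2M^2}$ possible pairs of homomorphisms.

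Suppose that $f$ and $f'$ give the same pair. Then there is an isomorphism of based rings $\phi\colon R^f\to R^{f'}$ that fixes $P$ pointwise and preserves degrees. We show that $f+f'$ is trivial.

For each label $Y$ there is a label $\psi Y$ with $\chi^{f'}_{\psi Y}\circ\phi=\chi^f_Y$. Evaluating on $P$ shows that $\deg\psi Y=\deg Y$. By Lemma \ref{transitive}, for all vertices $x\in V_1$ and $y\in V_2$ we can write
\[
\phi X_x=p_xX_x,\qquad\psi X_y=q_yX_y,\qquad p_x,q_y\in P.
\]
Define $\lambda_x\in V_2^*$ and $\lambda_y\in V_1^*$ by
\[
\lambda_x(y')=\langle p_x,(y',0)\rangle,\qquad\lambda_y(x')=\langle q_y,(x',0)\rangle .
\]
For an edge $(x,y)$, the identity $\chi^{f'}_{\psi X_y}(\phi X_x)=\chi^f_{X_y}(X_x)$ and \eqref{current} give
\[
(-1)^{f'(x,y)+\lambda_x(y)+\lambda_y(x)}\,S_{X_xX_y}=(-1)^{f(x,y)}\,S_{X_xX_y}.
\]
Since $S_{X_xX_y}\ne0$, the assignment $\lambda$ is a solution for $f+f'$ on all of $\Gamma$.
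\end{proof}

\begin{proof}[Proof of the Non-Axiomatizability Theorem]
It suffices to treat $k\ge6$. By \eqref{classes} and Proposition \ref{rigid}, the rings $R^f$ with $f$ allowed fall into at least
\[
2^{\,2^n-1-|U|^2-4M^2}
\]
isomorphism classes. By Lemma \ref{few}, at most $2^{64M^4}$ of them are Grothendieck rings of fusion categories. Recall that $M=5n-3$ and that $|U|$ is bounded. Hence, for large $n$,
\begin{equation}\label{count}
\text{at least $2^{2^{n-1}}$ non-isomorphic rings $R^f$ have no categorification.}
\end{equation}
For any corresponding $f$, the pair $(S^f,T^f)$ is not realizable. By Proposition \ref{equivalent} it is $k$-equivalent to $(S,T)$, and therefore admissible.
\end{proof}

\subsection{Extensions of Non-Axiomatizability}\label{extensions}

The proof did not assume a braiding on the would-be category. It therefore also applies to criteria for the categorification of fusion rings.

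\begin{cor}\label{rings}
For every $k$ there is a commutative based ring that is $k$-equivalent to the Grothendieck ring of a unitary modular category, but is not the Grothendieck ring of any fusion category over $\BC$.
\end{cor}

\begin{proof}
By \eqref{verlinde}, a $k$-expression in the $N_{ij}^l$ is a $(k+1)$-expression in the modular data. Apply Theorem \ref{main} with $k+1$.
\end{proof}

For character tables we use the same graph and a different group.

\begin{theorem}\label{chartable}
For every $k$ there is a square matrix, equipped with power maps, that is $k$-equivalent to the character table with power maps of a finite $2$-group, but is not the character table of any finite group.
\end{theorem}

\begin{proof}
Let $W$ be the dual space of $\BF_2^{\,n-3}$, and let $H=V_1\times W\times V_2^*$ with the product
\[
(x,w,z)(x',w',z')=\bigl(x+x',\ w+w',\ z+z'+w'\circ B(x,\cdot)\bigr).
\]
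This is a group of order $2^{3n-3}$, with central subgroup $V_2^*$ and quotient $V_1\oplus W$. Each conjugacy class $C$ has an image $(x_C,w_C)$ in the quotient. Each irreducible character $\chi$ lies over a character $z\mapsto(-1)^{z(y_\chi)}$ of $V_2^*$, with $y_\chi\in V_2$.

Conjugation by $(0,w',0)$ multiplies $(x,w,z)$ by the central element $w'\circ B(x,\cdot)$. Hence $\chi(C)=0$ unless $B(x_C,y_\chi)=0$. Conversely, if $B(x,y_\chi)=0$, then $(x,0,0)$ acts by a scalar in the representation affording $\chi$. So $\chi$ does not vanish on the class $C_x$ of $(x,0,0)$.

Let $f$ be an allowed signing, extended by zero to pairs $(x,y)$ that are not edges. Let $\Xi^f$ be the matrix with entries $(-1)^{f(x_C,y_\chi)}\chi(C)$, and give it the power maps of $H$. We apply Lemma \ref{transfer} with
\[
\supp(\chi)=\{y_\chi\}\setminus\{0\},\qquad\supp(C)=\{x_C\}\setminus\{0\}.
\]
Let $\Phi_\lambda$ multiply $\chi$ by the linear character $(x,w,z)\mapsto(-1)^{\lambda_{y_\chi}(x)}$, and multiply $C$ by the central element $\lambda_{x_C}\in V_2^*$, where $\lambda_0=0$. The hypothesis of the lemma for the matrix entries is \eqref{system}. For the power maps we need $\Phi_\lambda(C^m)=(\Phi_\lambda C)^m$. This holds because $x_{C^m}=mx_C$ and $V_2^*$ has exponent two. So $\Xi^f$ is $k$-equivalent to the character table of $H$.

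Suppose that $\Xi^f$ is the character table of a group $H'$. The column of degrees is its only positive column, so $|H'|=|H|$. The rows given by the linear characters of $V_1\oplus W$, and the columns given by the elements of $V_2^*$, are the same as for $H$. They therefore define homomorphisms
\[
(V_1\oplus W)^*\to\Hom(H',\BC^\times),\qquad V_2^*\to Z(H').
\]
There are $2^{O(n^3)}$ choices for $H'$ together with these homomorphisms.

If $f$ and $f'$ lead to the same choice, there is an isomorphism $\Xi^f\to\Xi^{f'}$ fixing these rows and columns. It preserves $y_\chi$ and $(x_C,w_C)$. For each vertex $y\in V_2$, fix an irreducible character $\chi_y$ lying over $y$. As in Lemma \ref{transitive}, the isomorphism multiplies $\chi_y$ by a linear character of $V_1\oplus W$; let $\lambda_y\in V_1^*$ be its restriction to $V_1$. It also multiplies $C_x$ by some $\lambda_x\in V_2^*$. Comparing the nonzero entries at $(\chi_y,C_x)$, for all edges $(x,y)$, shows that $f+f'$ is trivial.

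Thus only $2^{O(n^3)}$ classes of allowed signings give character tables. By \eqref{classes}, some allowed signing does not, once $n$ is large.
\end{proof}

\section{Asymptotics and Future Directions}\label{asymptotics}

\subsection{Asymptotics}
It is asked in \cite{BNRW} how fast the number of modular categories grows with the rank. An example of Etingof recorded there gives at least $r^{c(\log r)^2}$ of rank at most $r$. The non-realizable pairs constructed above are far more numerous than this.

\begin{prop}
Fix $k\ge6$. For all large $r$ there are at least $2^{r^{1/10}/3}$ admissible pairs of rank at most $r$, with pairwise non-isomorphic fusion rules, such that each is $k$-equivalent to a realizable pair and none has the fusion rules of a fusion category.
\end{prop}

\begin{proof}
The rank of $\CZ(\Vect_G)$ is at most $|G|^2=2^{10n-6}$. Take the largest $n$ with $2^{10n-6}\le r$. Then $2^{n-1}>r^{1/10}/3$, and the claim follows from \eqref{count}.
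\end{proof}

In particular, an upper bound for the number of modular categories that grows more slowly than $2^{r^{1/10}/3}$ cannot be proved by counting the solutions of necessary $k$-index conditions on $(S,T)$.

\subsection{Future Directions}
Our examples have integer dimensions and many invertible labels, and the proof uses both features. Modular data may behave better at the opposite extreme.

\begin{question}
Is there an admissible pair without nontrivial invertible labels that is not realizable?
\end{question}

For the classification by rank, it would be useful to know the least rank of an admissible pair that is not realizable. Example \ref{explicit} shows that it is at most $969$.

Finally, the system \eqref{system} is linear, so Gaussian elimination tells our pairs apart although $k$-index conditions do not. This leaves room for an algorithmic answer to the realizability problem.

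\begin{question}
Can the realizability of an admissible pair be decided in time polynomial in $\sum_{i,j,l}N_{ij}^l$?
\end{question}

\end{document}
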